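\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Pointwise stability of periodic traveling waves of viscous conservation laws: the sharp range of decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

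\begin{document}
\maketitle

\begin{abstract}
Jung proved pointwise stability of spectrally stable periodic waves of $u_t=u_{xx}+f(u)_x$ under perturbations bounded by $E_0(1+|x|)^{-3/2}$. We consider perturbations of shape and wave number bounded by $E_0(1+|x|)^{-r}$. We show that the pointwise bound predicted by convected heat equations holds for all such waves if and only if $r\in[\frac12,1)\cup(1,\frac32]$. We also prove asymptotic stability under perturbations that are small only in $L^2\cap L^\infty$. Both thresholds of localization are sharp: an explicit spectrally stable wave is nonlinearly unstable for every $r<\frac12$, and in $L^p\cap L^\infty$ for every $p>2$.
\end{abstract}

\section{Introduction}

In this paper we determine how much spatial localization is needed for the nonlinear stability of periodic waves of
\begin{equation}\label{cs}
u_t=u_{xx}+f(u)_x,\qquad x\in\RR,\quad u\in\RR^n,
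\end{equation}
where $f$ is smooth. Johnson and Zumbrun \cite{JZ} proved stability under small perturbations in $L^1\cap H^K$. Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ} allowed in addition a phase modulation whose derivative is small in $L^1\cap H^K$. Jung \cite{J} obtained pointwise bounds for data of size $E_0(1+|x|)^{-3/2}$ without initial modulation. All these results concern integrable data.

\subsection{Assumptions}

Let $\bar u$ be a nonconstant periodic traveling wave. After a change of frame and of scale, it is stationary and $1$-periodic. Put $L=\p_x^2+\p_x\,df(\bar u)$, and let $L_\xi=e^{-i\xi x}Le^{i\xi x}$, $|\xi|\le\pi$, act on $1$-periodic functions. We keep the hypotheses and labels of \cite{J}:
\begin{itemize}
\item[(D1)] $\spec L\subset\{\re\lambda<0\}\cup\{0\}$.
\item[(D2)] $\spec L_\xi\subset\{\re\lambda\le-\theta\xi^2\}$ for some $\theta>0$.
\item[(D3)] $0$ is an eigenvalue of $L_0$ of algebraic multiplicity $n+1$.
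\item[(H2)] The $n+1$ eigenvalues of $L_\xi$ near $0$ are $\lambda_j(\xi)=-ia_j\xi+o(\xi)$, with distinct $a_j$.
\end{itemize}
By (D2) the $a_j$ are real. The rank condition (H1) of \cite{J} will not be used.

\subsection{Main results}

For a solution $\tilde u$ of \eqref{cs} and a phase $\vp$ with Lipschitz initial value $h_0$, put
\[
v(y,t)=\tilde u(y-\vp(y,t),t)-\bar u(y),\qquad v_0=v(\cdot,0).
\]
Up to constants, including $M$, the heat flow of $(1+|z|)^{-r}$ has size
\[
\Theta_r(z,t)=(1+|z|+\sqrt t)^{-r}+\frac{e^{-z^2/M(1+t)}}{\sqrt{1+t}}\cdot
\begin{cases}0,&r<1,\\ \log(2+t),&r=1,\\ 1,&r>1.\end{cases}
\]

\begin{theorem}\label{T1}
Assume (D1)--(D3) and (H2), and let $r\in[\frac12,1)\cup(1,\frac32]$. There are $C,M>0$ with the following property. If
\[
|v_0(y)|+|h_0'(y)|\le E_0(1+|y|)^{-r}
\]
and $E_0$ is sufficiently small, then $\tilde u$ is global, and there is a phase $\vp$ with $\vp(\cdot,0)=h_0$ such that
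\begin{equation}\label{main}
|v(y,t)|+|\vp_y(y,t)|\le CE_0\sum_{j=1}^{n+1}\Theta_r(y-a_jt,t),\qquad t\ge0 .
\end{equation}
The same bound holds for $|\vp_t|+|\vp_{yy}|$ when $t\ge1$.
\end{theorem}

\begin{theorem}\label{T2}
Assume (D1)--(D3) and (H2). If $E_0=\|(v_0,h_0')\|_{L^2\cap L^\infty}$ is sufficiently small, then $\tilde u$ is global, and there is a phase $\vp$ with $\vp(\cdot,0)=h_0$ such that
\[
\sup_{t\ge0}\|(v,\vp_y)(t)\|_{L^2\cap L^\infty}+\|(v,\vp_y)\|_{L^4_tL^\infty_y}\le CE_0,
\qquad \lim_{t\to\infty}\|(v,\vp_y)(t)\|_{L^2\cap L^\infty}=0.
\]
\end{theorem}

\begin{theorem}\label{T3}
There is a system \eqref{cs} with polynomial flux, and a wave satisfying (D1)--(D3) and (H2), for which the following hold with $h_0=0$.
\begin{itemize}
\item[(i)] For any $r<\frac12$, $p>2$, $s\in\mathbb N$ and $\delta>0$ there is $v_0\in C_c^\infty$ with
\[
\sup_y(1+|y|)^r|v_0(y)|+\|v_0\|_{W^{s,p}\cap W^{s,\infty}}\le\delta
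\]
such that, at some time $t$, $\|v(t)\|_{L^\infty}\ge1/\delta$ for every $\vp$ for which $y\mapsto y-\vp(y,t)$ is onto.
\item[(ii)] The conclusion of Theorem \ref{T1} is false for $r=1$ and for every $r>\frac32$.
\end{itemize}
\end{theorem}

Data with $r=1$ or $r>\frac32$ are still stable, since Theorem \ref{T1} applies with a smaller exponent.

\subsection{Discussion and open problems}

For $r=\frac32$ and $h_0=0$, \eqref{main} implies the main nonlinear estimate of \cite{J}, without the $H^2$ smallness used in its proof. Between the characteristics, at distance of order $t$ from them, it improves the bound $t^{-1}$ of \cite{J} to $t^{-3/2}$. The treatment of $h_0\ne0$ was proposed in \cite{J} and carried out for reaction-diffusion systems in \cite{JuZ}. For $r<1$ our data are not integrable, and $h_0$ may be unbounded. Theorem \ref{T2} removes the $L^1$ hypothesis from the stability statement of \cite{JNRZ}. That hypothesis is critical for arguments based on Duhamel's formula; see the discussion in \cite{RW}, which treats two-dimensional patterns.

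Wave trains of reaction-diffusion systems are stable under merely bounded perturbations \cite{dR,AdR}. Hilder, de Rijk and Schneider \cite{HdRS} record the corresponding question for viscous conservation laws as open. Theorem \ref{T3}(i) answers it in the negative under the hypotheses above. Its proof includes an explicit spectrally stable wave of \eqref{cs}. Stable waves of second-order parabolic conservation laws were found numerically in \cite{BJZ}.

Several ideas come from earlier work. The reduction by Bloch mode filters goes back to Schneider \cite{S}, and the modulated variable $v$ is that of \cite{JZ,JNRZ}. The removal of transversal squares by differentiating along characteristics follows Liu and Zeng \cite{LZ}; see also \cite{HZ}, and \cite{vBPW} for the resulting tails. The Cole--Hopf transform is used for wave trains in \cite{dR}. Section \ref{sL2} uses an interaction functional in the spirit of Glimm and of Bianchini and Bressan \cite{BB}. He, Huang, Liu and Xu \cite{HHLX} use a quartic interaction functional to prove $H^2$ stability of rarefaction waves without a convex entropy, which is the closest precedent for Theorem \ref{T2}. Resonant instability of inviscid $3\times3$ systems is due to Joly, M\'etivier and Rauch \cite{JMR}. The main additional ingredients here are the local equation \eqref{gauge} for the phase, the estimate for the forced Burgers equation in Section \ref{sB}, and the normal form in Section \ref{sslow}.

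Our counterexamples rule out a better general theorem. They do not exclude stability under bounded perturbations for special fluxes. We also leave open the optimal profile at $r=1$ and the case of coinciding speeds.

\section{Reduction to the critical modes}

We write $\la y\ra=1+|y|$ and $\p=\p_y$, and $K(z,t)$ is the heat kernel. An \emph{admissible norm} is a norm $\|g/\omega\|_{L^q(\RR)}$ with $1\le q\le\infty$ and $\omega(y')\ls\la y-y'\ra^N\omega(y)$ for some $N$. An operator is \emph{regular} if its kernel and all derivatives of its kernel are $O(\la y-y'\ra^{-N})$ for every $N$. Regular operators are bounded in admissible norms. We put $g^*=|g|+\la\cdot\ra^{-N}*|g|$, with $N$ as large as needed.

\subsection{The phase and the perturbation equations}

Define $Y(x,t)$ by
\begin{equation}\label{gauge}
Y_t=Y_{xx}+\bar u'(Y)\cdot(\tilde u-\bar u(Y)),\qquad Y(\cdot,0)=(\mathrm{Id}-h_0)^{-1}.
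\end{equation}
While $Y_x$ is close to $1$, let $X(y,t)=y-\vp(y,t)$ be the inverse of $Y(\cdot,t)$. Put $J=X_y$ and $U=\bar u+v$. The chain rule gives
\begin{equation}\label{pert}
X_t=J^{-2}J_y-J\bar u'\cdot v,\qquad J_t=\p X_t,\qquad (JU)_t=\p\big(J^{-1}U_y+f(U)+X_tU\big).
\end{equation}
Thus $Z=(JU-\bar u,\,J-1)\in\RR^{n+1}$ solves a system in conservation form,
\begin{equation}\label{Z}
Z_t=\cL Z+\p\,\mathcal N(y,Z,Z_y),\qquad \cL=\p(\p+\mathcal A(y)).
\end{equation}
Here $\mathcal A$ and $\mathcal N$ are smooth and $1$-periodic in $y$, and $\mathcal N$ vanishes to second order at $(Z,Z_y)=0$. Put $\cZ=\sum_{p\le3}|\p^pZ|$. Since $|v|+|\vp_y|\sim|Z|$ and $|\vp_t|+|\vp_{yy}|\ls\cZ$, it suffices to estimate $Z$.

\begin{lemma}\label{Lloc}
There is $\eps_0>0$ such that, if $\|Z(t_0)\|_{L^\infty}\le\eps_0$, then the solution exists on $[t_0,t_0+2]$, and there
$\|\p^pZ(t)\|\ls(t-t_0)^{-p/2}\|Z(t_0)\|$ for each $p$ and each admissible norm.
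\end{lemma}

\begin{proof}
Equations \eqref{cs} and \eqref{gauge} are semilinear and solvable as long as $\tilde u$ is bounded. The functions $V_1=\tilde u-\bar u(Y)$ and $V_2=Y_x-1$ satisfy
\begin{align*}
(\p_t-\p_x^2)V_1&=\p_x\big(f(\bar u+V_1)-f(\bar u)\big)+\bar u''(1+V_2)V_2-(\bar u'\cdot V_1)\bar u',\\
(\p_t-\p_x^2)V_2&=\p_x(\bar u'\cdot V_1),
\end{align*}
with $\bar u$ evaluated at $Y$. For $|V|\le1$ the right side has the form $\p_x(AV)+BV$ with bounded matrices $A,B$. Duhamel's formula and Gronwall's inequality give the bound with $p=0$ for $V$, first in $L^\infty$ and then in any admissible norm. The standard parabolic smoothing argument, applied to the differentiated system, gives it for $p\ge1$. Finally $J\sim1$ and $|X(y,t)-X(y,t_0)|\ls1$, so the bounds transfer to $Z$.
\end{proof}

\subsection{Spectral preparation}

Let $\cL_\xi$ be the Bloch operators of $\cL$, and put $H=\p^2-|\bar u'|^2$. As $\bar u'\not\equiv0$, the self-adjoint operators $H_\xi$ are uniformly negative.

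\begin{lemma}\label{Lspec}
(i) For $0<|\xi|\le\pi$, $\spec\cL_\xi=\spec L_\xi\cup\spec H_\xi$, with multiplicities.

(ii) Assume (D3) and $\spec L_0\setminus\{0\}\subset\{\re\lambda<0\}$. Then $0$ is a semisimple eigenvalue of $\cL_0$ of multiplicity $n+1$, its left eigenfunctions are the constants, and the rest of $\spec\cL_0$ lies in $\{\re\lambda<0\}$.
\end{lemma}

\begin{proof}
Linearize \eqref{pert} with $X=y+\psi$, and put $w=v-\psi\bar u'$. This gives $w_t=Lw$ and $\psi_t=H\psi-\bar u'\cdot w$. In other words $\cL T=T\mathcal M$, where
\[
T(w,\psi)=(w+\p(\psi\bar u),\,\p\psi),\qquad
\mathcal M=\begin{pmatrix}L&0\\-(\bar u')^{\mathsf T}&H\end{pmatrix}.
\]
For $\xi\ne0$ the map $T_\xi$ is a bijection of smooth periodic functions, which proves (i).

The operator $L_0$ maps into the mean-zero functions, which have codimension $n$. By (D3), $0$ is a simple eigenvalue of its restriction to them. The map $T_0$ sends $\{(w,\psi):\int_0^1w=0\}$ onto the mean-zero functions. Its kernel is spanned by $(-\bar u',1)$, a null vector of $\mathcal M_0$. Passing to the quotient removes the simple eigenvalue $0$, so $\cL_0$ restricted to mean-zero functions has spectrum in $\{\re\lambda<0\}$. This invariant subspace has codimension $n+1$ and contains the range of $\cL_0$. This proves (ii).
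\end{proof}

Let $\Pi(\xi)$ be the analytic spectral projection of $\cL_\xi$ for the eigenvalues near $0$ \cite{K}. By (ii), the matrix of $\cL_\xi$ on its range is $i\xi\mathsf B(\xi)$ with $\mathsf B$ analytic. By (i) and (H2), $\mathsf B(0)$ has the simple eigenvalues $-a_j$. Hence for $|\xi|\le3\xi_0$, with $\xi_0$ small, we have analytic eigenvalues
\[
\lambda_j(\xi)=-ia_j\xi-b_j\xi^2+O(\xi^3)
\]
and analytic dual right and left eigenfunctions $q_j(\xi,y)$ and $\tilde q_j(\xi,y)$, with $\tilde q_j(0,\cdot)$ constant. Since $\cL$ is real, we may arrange that $\xi\mapsto-\xi$ conjugates all of them. In particular $b_j$ is real, and $b_j\ge\theta$.

\subsection{The reduced system}

Take even cutoffs $\chi,\chi_1$, with $\chi=1$ near $0$ and supported in $[-\xi_0,\xi_0]$, and with $\chi_1=1$ on $[-2\xi_0,2\xi_0]$ and supported in $[-3\xi_0,3\xi_0]$. Define real regular operators $P_j$ by
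\[
\widehat{P_jg}(\xi)=\chi(\xi)\int_\RR e^{-i\xi y}\,\overline{\tilde q_j(\xi,y)}\cdot g(y)\,dy .
\]
Put $W_j=P_jZ$ and $Z^s=(I-\chi\Pi)Z$, where $\chi\Pi$ is the Bloch multiplier. Put also $\cZ^s=|Z^s|+|\p Z^s|$. Expanding $q_j$ about $\xi=0$, we find regular operators $\mathcal K_j$ with
\begin{equation}\label{dec}
Z=\sum_jq_j(0,\cdot)W_j+\sum_j\mathcal K_j\p W_j+Z^s .
\end{equation}

\begin{lemma}\label{Lred}
Suppose $\|Z\|_{L^\infty}\le\eps_0$ on $[0,T]$. There are real constants $\gamma^j_{kl}=\gamma^j_{lk}$ such that, on $[1,T]$,
\begin{gather}
\p_tW_j=\lambda_j(D)W_j+\p\Big(\sum_{k,l}\gamma^j_{kl}W_kW_l+R_j\Big),\label{W}\\
|R_j|+|\p R_j|\ls\Big(\cZ^*\big((\p W)^*+\cZ^s+\cZ^2\big)\Big)^*.\label{R}
\end{gather}
All terms in \eqref{W} have frequencies in $[-2\xi_0,2\xi_0]$. In every admissible norm,
\begin{equation}\label{Zs}
\|\cZ^s(t)\|\ls e^{-ct}\|Z(0)\|+\int_1^te^{-c(t-s)}\|\cZ(s)^2\|\,ds .
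\end{equation}
\end{lemma}

\begin{proof}
Since $\p\tilde q_j(\xi,\cdot)=O(\xi)$, integration by parts gives $P_j\p=\p P_j'$. Here $P_j'$ is defined as $P_j$ is, with $\overline{\tilde q_j}$ replaced by the analytic symbol $\overline{\tilde q_j}-(i\xi)^{-1}\p\overline{\tilde q_j}$. So $\p_tW_j=\lambda_j(D)W_j+\p P_j'\mathcal N$. By \eqref{dec},
\[
\mathcal N=\sum n_{kl}(y)W_kW_l+O\big(\cZ^*((\p W)^*+\cZ^s+\cZ^2)\big)
\]
with periodic $n_{kl}$. On functions $g$ with frequencies in $[-2\xi_0,2\xi_0]$, the map $g\mapsto P_j'(n_{kl}g)$ is a smooth Fourier multiplier. It therefore equals $\gamma^j_{kl}g+\mathcal K\p g$ with $\mathcal K$ regular. This gives \eqref{W} and \eqref{R}.

For \eqref{Zs} it suffices to show that $e^{t\cL}(I-\chi\Pi)$ has norm $O(e^{-ct})$ with respect to $\||g|+|\p g|\|$. For $t\le1$ this is the short-time parabolic estimate. For $t\ge1$ the kernel is $\frac1{2\pi}\int_{-\pi}^{\pi} e^{i\xi(y-y')}\mathcal G_\xi(t;y,y')\,d\xi$, where $\mathcal G_\xi$ is the kernel of $e^{t\cL_\xi}(I-\chi\Pi(\xi))$. The integrand is smooth and $2\pi$-periodic in $\xi$. By Lemma \ref{Lspec} and (D2), $\mathcal G_\xi$ is given, locally in $\xi$, by a resolvent integral over a fixed sectorial contour in $\{\re\lambda\le-c\}$. Hence all its derivatives in $\xi$ and $y$ are $O(e^{-ct})$. Integrating by parts in $\xi$ bounds the kernel and its $y$-derivative by $Ce^{-ct}\la y-y'\ra^{-N}$.
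\end{proof}

On our frequency range, $\lambda_j(D)=-a_j\p+b_j\p^2+m_j(D)\p^3$ with $m_j(D)$ regular. Let $G_j(\cdot,t)$ have Fourier transform $\chi_1e^{t\lambda_j}$. For some $M_0$ and all $p,N$,
\begin{equation}\label{G}
|\p^pG_j(a_jt+z,t)|\ls\la t\ra^{-p/2}\,\Gamma(z,t),\qquad
\Gamma(z,t)=\la t\ra^{-1/2}e^{-z^2/M_0\la t\ra}+(1+t+|z|)^{-N}.
\end{equation}
This is clear for $t\le1$, so let $t\ge1$. If $|z|\ge ct$, each integration by parts in $\xi$ gains $\sqrt t/|z|\ls(t+|z|)^{-1/2}$. If $|z|\le ct$, the frequencies $|\xi|\ge\xi_0$ contribute $O(e^{-c't})$. For the others, shift the contour to $\im\xi=z/(C't)$, as in \cite{J}, and use $\re(\lambda_j+ia_j\xi)\le-c'(\re\xi)^2+C(\im\xi)^2$.

\subsection{Pointwise control of the remainders}

Let $|Z(y,0)|\ls E_0\la y\ra^{-r}$. We consider weights on $\RR\times[1,\infty)$ that satisfy
\begin{equation}\label{w1}
\omega(y',s)\ls\la y-y'\ra^N\la t-s\ra^N\omega(y,t)\qquad(1\le s\le t).
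\end{equation}
We call $(\omega,\nu)$ a \emph{slow pair} if both weights satisfy \eqref{w1}, if $\omega\le\nu$ and $t^{-1/2}\le\nu\le1$, and if there is $c\in(0,\frac12]$ such that, for $\pi\in\{\omega,\nu\}$ and all $j$,
\begin{equation}\label{w2}
\pi(y',s)\ls\big\la\nu(y,t)\,(y-y'-a_j(t-s))\big\ra^N\pi(y,t)\qquad\big(0\le t-s\le c\,\nu(y,t)^{-2}\big).
\end{equation}

\begin{lemma}\label{Lw}
Let $\omega$ satisfy \eqref{w1} and $\omega(y,1)\gtrsim\la y\ra^{-r}$. Let $\eps_0$ and $\eps\ge E_0$ be small. Suppose $\|Z\|_{L^\infty}\le\eps_0$ on $[0,T]$ and $|W|\ls\eps\omega$ on $[1,T]$. Then $\cZ\ls\eps\omega$ on $[1,T]$. If $(\omega,\nu)$ is a slow pair, then also
\begin{equation}\label{der}
\cZ^s+|\p W|\ls\eps\omega\nu,\qquad |\p^2W|+|(\p_t+a_j\p)W_j|\ls\eps\omega\nu^2,\qquad |R|+|\p R|\ls\eps^2\omega^2\nu .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Lloc}, $D_0=\sup|Z|/\omega$ is finite, $\cZ\ls(E_0+D_0)\omega$, and $\cZ\ls\eps_0$. Then \eqref{dec} and \eqref{Zs} give $D_0\ls\eps+\eps_0D_0$, which proves the first claim. Using \eqref{Zs} again, $\cZ^s\ls E_0e^{-ct}\la y\ra^{-r}+\eps^2\omega^2\ls\eps\omega\nu$.

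Let $D_p=\sup|\p^pW|/(\omega\nu^p)$ for $p=1,2$. The frequency localization gives $|\p^pW|\ls\eps\omega$. So $D_p$ is finite, and only $t\ge2$ needs attention. By \eqref{R}, $|R|+|\p R|\ls\eps(\eps+D_1)\omega^2\nu$. We use
\begin{equation}\label{duh}
\begin{split}
\p^pW_j(t)={}&\p^pG_j(\tau)*W_j(t-\tau)\\
&+\int_{t-\tau}^t\Big(\p G_j(t-s)*\p^p\sum\gamma^j_{kl}W_kW_l+\p^{p+1}G_j(t-s)*R_j\Big)ds
\end{split}
\end{equation}
with $\tau=c\nu(y,t)^{-2}$. By \eqref{G} and \eqref{w2}, the weights under the convolutions may be replaced by their values at $(y,t)$. The time integrals of $\|\p G_j\|_{L^1}$ and $\|\p^2G_j\|_{L^1}$ are $O(\nu^{-1})$, and that of $\|\p^3G_j\|_{L^1}$ is $O(1)$. Since $\omega\le\nu$, we obtain $D_1\ls\eps+\eps D_1$, and then $D_2\ls\eps+\eps D_2$. The bound on $(\p_t+a_j\p)W_j$ follows from \eqref{W}.
\end{proof}

\section{The forced Burgers equation}\label{sB}

For $r<1$ the self-interaction $\gamma^j_{jj}\p W_j^2$ cannot be treated as a source term. The next result handles it, and needs no bound on derivatives of the forcing.

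\begin{proposition}\label{PB}
Let $b>0$, $\gamma\in\RR$, $\frac12\le r<1$ and $0<\delta\le1$. Put $\varrho=|z|+\sqrt t+\ell(t)$, where $\ell=(\delta t)^{1/(1+r)}$ if $\gamma\ne0$ and $\ell=0$ otherwise. Suppose that $|g|\le1$ and, on $\RR\times[1,T]$,
\[
g_t=bg_{zz}+(\gamma g^2+F)_z,\qquad |g(z,1)|\le\delta\la z\ra^{-r},\qquad |F|\le\delta t^{-1/2}\varrho^{-r}.
\]
Then $|g|\le C\delta\varrho^{-r}$, where $C$ depends only on $b,\gamma,r$.
\end{proposition}

\begin{proof}
If $\gamma=0$, use Duhamel's formula, the bound $K(b(t-s))*\varrho(s)^{-r}\ls\varrho(t)^{-r}$, and $\int_1^t(t-s)^{-1/2}s^{-1/2}ds\le\pi$. Otherwise rescale to $b=\gamma=1$, which changes the hypotheses by constant factors. For $t\le2$ the claim follows from Gronwall's inequality.

Choose $\phi$ with $\phi_z=g$ and $\phi_t=\phi_{zz}+\phi_z^2+F$. Let $\phi^0$ solve the same equation with $F=0$ and the same data, and put $g^0=\phi^0_z$. For fixed $(z,t)$ with $t\ge2$ we write
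\[
m=\delta\varrho(z,t)^{-r},\qquad\mu=m\sqrt t,\qquad d=|z'-z|,\qquad\hat d=d/\sqrt t .
\]
Since $r<1$, for $\lambda\ge0$ we have
\begin{equation}\label{int}
\Big|\int_z^{z'}(|x|+\lambda)^{-r}dx\Big|\ls d\,(|z|+d+\lambda)^{-r}.
\end{equation}

\textbf{Step 1: $|g^0|\ls\delta\varrho^{-r}$.} For $t\le2$ this again follows from Gronwall's inequality and the maximum principle. For $t\ge2$, normalize $\phi(z,1)=0$. If $|z|\ge\varrho/2$, then \eqref{int} gives $|\phi(z',1)|\ls md$. Otherwise it gives $|\phi(z',1)|\ls\delta d^{1-r}\ls m(d+\sqrt t+\ell)$. In this second case either $\ell\le\sqrt t$, or $\varrho\sim\ell$ and $\ell=\delta t\ell^{-r}\sim mt$. Thus always
\[
|\phi(z',1)|\ls\mu(1+\mu+\hat d).
\]
With $\vartheta=e^{\phi(\cdot,1)}$, the Cole--Hopf formula reads $g^0=(K_z(t-1)*\vartheta)/(K(t-1)*\vartheta)$.

If $\mu\le1$, the denominator is bounded below and $|\vartheta-1|\ls\mu e^{C\hat d}$. Since $\int K_z=0$, we get $|g^0|\ls\mu/\sqrt t=m$. If $\mu\ge1$, the denominator is at least $e^{-C\mu^2}$. For a large constant $\Lambda$, the region $\hat d\ge\Lambda\mu$ contributes at most $t^{-1/2}e^{-C\mu^2}$ to the numerator. Elsewhere $|K_z|\ls mK$. Again $|g^0|\ls m$.

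\textbf{Step 2: $|\phi-\phi^0|\ls\delta\sqrt t\,\varrho^{-r}$.} The difference $E=\phi-\phi^0$ is bounded, vanishes at $t=1$, and solves
\[
E_t=E_{zz}+2g^0E_z+E_z^2+F .
\]
For a new large constant $\Lambda$, put $\mathcal B=\Lambda^{1+r}\delta\sqrt t\,\big(z^2+\Lambda^2(t+\ell^2)\big)^{-r/2}$. Then
\[
\mathcal B_t\ge\Big(\frac12-\frac r{1+r}\Big)\frac{\mathcal B}t,\qquad
|\mathcal B_{zz}|+|g^0\mathcal B_z|+\mathcal B_z^2+|F|\ls\frac{\mathcal B}{\Lambda t}.
\]
For the second inequality we used $|g^0|\ls\delta\ell^{-r}$ and $\ell^{1+r}=\delta t$. As $r<1$, the functions $\mathcal B$ and $-\mathcal B$ are a supersolution and a subsolution for large $\Lambda$. The comparison principle gives $|E|\le\mathcal B$.

\textbf{Step 3: the gradient bound.} Put $\tau=t/(2+2\mu)$, and let $t-\tau\le s\le t$. Step 1 and \eqref{int} give $|\phi^0(z',s)-\phi^0(z,s)|\ls md$. As $e^{\phi^0}$ solves the heat equation, it follows that $|\phi^0(z,t)-\phi^0(z,s)|\ls m\sqrt\tau+m^2\tau\ls\mu$. Now normalize $\phi(z,t)=0$ and use Step 2. We obtain
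\begin{equation}\label{osc}
|\phi(z',s)|+t|F(z',s)|\ls\mu(1+\hat d).
\end{equation}
The function $\vartheta=e^\phi$ solves $\vartheta_t=\vartheta_{zz}+F\vartheta$, so
\begin{equation}\label{grad}
g(z,t)=\vartheta_z(z,t)=K_z(\tau)*\vartheta(t-\tau)+\int_{t-\tau}^tK_z(t-s)*(F\vartheta)(s)\,ds .
\end{equation}
If $\mu\le1$, then $|\vartheta-1|\ls\mu e^{C\hat d}$, and \eqref{grad} gives $|g|\ls m$.

Let $\mu\ge1$, so that $\tau\sim t/\mu$. Put $I(s)=(K(t-s)*\vartheta(s))(z)$. Where $d\ge\Lambda\sqrt{\mu(t-s)}$, with $\Lambda$ large, \eqref{osc} gives $\vartheta\le e^{d^2/8(t-s)}$. Elsewhere $\hat d\le\Lambda$ and $|K_z|\ls\sqrt{\mu/(t-s)}\,K$. Hence
\[
\int(1+\hat d)K\vartheta\,dz'\ls1+I(s),\qquad
\int(1+\hat d)|K_z|\vartheta\,dz'\ls\sqrt{\frac{\mu}{t-s}}\,(1+I(s)).
\]
By Duhamel's formula, $I(s)\le1+C\frac\mu t\int_s^t(1+I)$. Gronwall's inequality gives $I\ls1$. Then \eqref{grad} yields $|g|\ls\sqrt{\mu/\tau}+\frac\mu t\sqrt{\mu\tau}\ls m$.
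\end{proof}

\section{Pointwise description of perturbations of $\bar u$}

We prove Theorem \ref{T1} by continuous induction. We assume that $\|Z\|_{L^\infty}\le\eps_0$ on $[0,T]$ and that a weighted bound on $W$ holds on $[1,T]$. We then recover that bound with half the constant. By Lemma \ref{Lloc}, it holds at $T=1$, and the weighted norms are finite and continuous in $T$. By Lemma \ref{Lw}, $\|Z\|_{L^\infty}\ll\eps_0$. So the solution is global, and $\cZ$ is bounded by the sum of the weights for $t\ge1$. Lemma \ref{Lloc} covers $0\le t\le1$.

\subsection{The case $\frac12\le r<1$}\label{sslow}

Let $E_0\le\delta\le1$. Let $\ell_j$ be the function $\ell$ of Proposition \ref{PB} for $\gamma_j=\gamma^j_{jj}$, and put
\begin{gather*}
\rho_j=|y-a_jt|+\sqrt t+\ell_j(t),\qquad\rho=\min_j\rho_j,\qquad\omega_j=\rho_j^{-r},\qquad\omega=\rho^{-r},\\
\nu=\min(\rho,t)^{-1/2},\qquad\sigma=\big(\rho\max(\rho,t)\big)^{-r/2}.
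\end{gather*}
Since $\rho\ge\sqrt t\ge1$ and $r\ge\frac12$, we have
\begin{equation}\label{facts}
\omega\le\nu\le t^{-1/4},\qquad\omega^2\le\sigma\le\omega,\qquad\sigma^2\le t^{-1/2}\omega\le\sigma\nu,\qquad
\omega_k\ls\sigma\ \text{ where }\rho_k\gtrsim t .
\end{equation}
The pair $(\omega,\nu)$ is slow, uniformly in $\delta$. Indeed, $\rho$ is uniformly Lipschitz, which gives \eqref{w1}. For \eqref{w2}, put $d=|y-y'-a_j(t-s)|$. If $d\le c\rho$, then $\rho(y',s)\ge\rho/2$. Otherwise $\nu d\ge c\rho^{1/2}$ and $\pi(y',s)\le1\le\rho\,\pi(y,t)$.

The induction hypothesis is
\begin{equation}\label{boot}
|W_j|\le\eps(\omega_j+\sigma),\qquad\eps=C_1\delta .
\end{equation}
Thus \eqref{der} holds. We choose in order $C_1$ large, an auxiliary constant $A$ large, $\delta/E_0$ large, and $\delta$ small. Implicit constants do not depend on these choices. We write $\eta$ for a quantity that the last three choices make arbitrarily small. For instance $\eps^2\le\eta\delta$.

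\medskip
\textbf{Step 1: the third-order term.} We claim that
\begin{equation}\label{disp}
|m_j(D)\p^2W_j|\ls\eta\delta\,t^{-1/2}\omega .
\end{equation}
For $t\ge4A^2$, use \eqref{duh} with $p=2$ and $\tau=A\sqrt t$. On this time interval $\omega(y',s)\ls(A+d/\sqrt t)^r\omega(y,t)$. By \eqref{der} and \eqref{facts}, $|\p^2(W_kW_l)|\ls\eps^2t^{-3/4}\omega$ and $|R|\ls\eps^2t^{-1/2}\omega$. Hence
\[
|\p^2W_j|\ls(A^{r-1}\eps+C_A\eps^2)\,t^{-1/2}\omega .
\]
For $t\le4A^2$, iterating Lemma \ref{Lloc} gives $|\p^2W_j|\le C_AE_0t^{-1/2}\omega$. As $r<1$, \eqref{disp} follows.

\medskip
\textbf{Step 2: a normal form.} Fix $j$, and put $c_0=\frac1{10}\min_{k\ne l}|a_k-a_l|$. Let $\tilde\chi_k$ be a smooth cutoff in the variable $(y-a_kt)/t$, equal to $1$ on $[-c_0/2,c_0/2]$ and supported in $[-c_0,c_0]$. Define
\[
\mathcal V=\sum_{k\ne j}\frac{\gamma^j_{kk}}{a_j-a_k}\tilde\chi_kW_k^2,\qquad
S=-\sum_{k\ne j}\frac{\gamma^j_{kk}}{a_j-a_k}(\p_t+a_k\p)(\tilde\chi_kW_k^2).
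\]
Then $(\p_t+a_j\p)\mathcal V=\p\sum_{k\ne j}\gamma^j_{kk}\tilde\chi_kW_k^2-S$. Subtracting $\mathcal V$ from $W_j$ therefore replaces these squares in \eqref{W} by the source $S$. By \eqref{der},
\begin{equation}\label{S}
|S|\ls\eps^2\sum_{k\ne j}\rho_k^{-1-2r}\,\one_{\{|y-a_kt|\le c_0t\}} .
\end{equation}

Next we remove the drift $\beta=2\sum_{l\ne j}\gamma^j_{jl}W_l$. Write \eqref{W} as $\p_tW_l=\p\mathcal J_l$, where $\mathcal J_l=-a_lW_l+O(\eps\omega\nu)$. Define $B$ by $B(0,1)=0$ and
\[
(B_y,B_t)=\sum_{l\ne j}\frac{2\gamma^j_{jl}}{a_j-a_l}\,(W_l,\mathcal J_l).
\]
Then $B_t+a_jB_y=\beta+O(\eps\omega\nu)$. Integrating along a noncharacteristic ray and then in $y$ gives
\[
|B|\ls\eps(|y|+t)^{1-r}\le\eps(|y|+t)^{1/2}\ls\eps\rho .
\]
So $z=y+B-a_jt$ is a global coordinate, and all our weights are equivalent at $y$ and at $y+B$. From now on we evaluate them at $y+B=z+a_jt$.

Put $\tilde W=(W_j-\mathcal V)/(1+B_y)$ and $\tilde S=S/(1+B_y)$. In the coordinate $z$, the flux of $\tilde W$ acquires the term $-\tilde W(B_t+a_jB_y)$, which cancels $\beta W_j$ up to $O(\eps^2\omega^2\nu)$. Moreover $\tilde W=W_j+O(\eps^2\omega^2)$ and $\tilde W_z=\p W_j+O(\eps^2\omega^2\nu)$. Using \eqref{der} and \eqref{disp}, we arrive at
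\begin{gather}
\tilde W_t=b_j\tilde W_{zz}+(\gamma_j\tilde W^2+F)_z+\tilde S,\label{NF}\\
F=\sum_{\substack{k\ne l\\k,l\ne j}}\gamma^j_{kl}W_kW_l+\sum_{k\ne j}\gamma^j_{kk}(1-\tilde\chi_k)W_k^2+O(\eta\delta t^{-1/2}\omega).\notag
\end{gather}
Let $\one$ be the indicator function of $\{|z|\le c_0t\}$. On $\{|z|\le2c_0t\}$ we have $\omega\sim\omega_j$, and $|W_k|\ls\eps\sigma$ for $k\ne j$. Also $\max(\rho_k,\rho_l)\gtrsim t$ everywhere when $k\ne l$. Therefore \eqref{facts} and \eqref{boot} give
\begin{equation}\label{F}
\one|F|\ls\eta\delta\,t^{-1/2}\omega_j,\qquad (1-\one)|F+\gamma_j\tilde W^2|\ls\eta\delta\,(1-\one)\sigma\nu .
\end{equation}

\medskip
\textbf{Step 3: the transversal part.} In this step $K(t)$ stands for $K(\cdot,b_jt)$. Let $h=h^F+h^S$, where
\begin{align*}
h^F(t)&=\int_1^tK_z(t-s)*\big((1-\one)(F+\gamma_j\tilde W^2)\big)(s)\,ds,\\
h^S(t)&=\int_1^tK(t-s)*\tilde S(s)\,ds-K(t-1)*\int_1^T\tilde S(s)\,ds .
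\end{align*}
The last term transfers the leading effect of $\tilde S$ to the initial data of $\tilde W-h$. We claim that
\begin{equation}\label{h}
|h|\ls\eta\delta\begin{cases}\min(t^{-1/2},\omega_j),&|z|\le2c_0t,\\ \sigma,&|z|\ge2c_0t.\end{cases}
\end{equation}
Put $\varpi=(|z|+\sqrt t)^{-r}\min\{1,(|z|+\sqrt t)/t\}^{1/2}$ and $\sigma_k=(\rho_k\max(\rho_k,t))^{-r/2}$. Both $\varpi$ and $\sigma_k$, $k\ne j$, are bounded by the weight on the right of \eqref{h}. For $\varpi$ this uses $r\ge\frac12$ and $\ell_j^{-r}\ge t^{-1/2}$. It thus suffices to show that $|h|\ls\eta\delta(\varpi+\sum_{k\ne j}\sigma_k)$.

First consider $h^F$. We have $(1-\one)\sigma\nu\ls\sum_{k\ne j}\Phi_k$, where
\[
\Phi_k=t^{-r/2}\rho_k^{-(1+r)/2}\quad\text{if }\rho_k\le t,\qquad\Phi_k=t^{-1/2}\rho_k^{-r}\quad\text{if }\rho_k\ge t .
\]
Fix $z$. Then $(1-\one)\sigma\nu$ vanishes for $s\ge|z|/c_0$, and is $O(|z|^{-r}s^{-1/2})$ for $s\le c|z|$. For $s\sim|z|$ it is bounded by $C\sum_{k\ne j}|z|^{-r/2}|z-(a_k-a_j)s|^{-(1+r)/2}$. Since $r<1$,
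\[
\int_1^t(1-\one)\sigma\nu\,ds\ls\la z\ra^{-r}\min(\la z\ra,t)^{1/2}.
\]
For $s\le t/2$ we have $|K_z(t-s)|\ls t^{-1/2}K(2t)$. So these times contribute $O(\eta\delta\varpi)$.

For $s\ge t/2$, the weight $\Phi_k$ varies slowly on the scale $\sqrt t$, so $|K_z(t-s)|*\Phi_k(s)\ls(t-s)^{-1/2}\Phi_k(s)$. Put $z_k=z-(a_k-a_j)t$. If $\rho_k(z,t)\ls t$, the time integral is at most a constant times
\[
t^{-r/2}\int_0^\infty\tau^{-1/2}\big(|z_k+(a_k-a_j)\tau|+\sqrt t+\ell_k(t)\big)^{-(1+r)/2}d\tau\ls t^{-r/2}\rho_k^{-r/2}\ls\sigma_k .
\]
If $\rho_k\gg t$, it is $O(\rho_k^{-r})=O(\sigma_k)$ directly.

Now consider $h^S$. By \eqref{S}, $\tilde S(z,s)$ is supported where $|z|\sim s$, and
\begin{equation}\label{Sint}
\int_1^T|\tilde S(z,s)|\,ds\ls\eps^2\la z\ra^{-r}.
\end{equation}
For $s\le t/2$ we use $|K(t-s)-K(t-1)|\ls\frac st K(2t)$. The support property and \eqref{Sint} give
\[
\int_{1\le s\le t/2}\frac st|\tilde S|\,ds+\int_{\max(1,t/2)}^T|\tilde S|\,ds\ls\eps^2(|z|+t)^{-r},
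\]
and this bound is preserved by $K(2t)$ and $K(t-1)$. The remaining term is the integral of $K(t-s)*\tilde S(s)$ over $\max(1,t/2)\le s\le t$. It is bounded by
\[
C\eps^2\sum_{k\ne j}\int_{\max(1,t/2)}^t\rho_k(z,s)^{-1-2r}ds\ls\eps^2(|z|+t)^{-r}.
\]
Since $(|z|+t)^{-r}\ls\varpi$, this proves \eqref{h}.

\medskip
\textbf{Step 4: the Burgers part.} By \eqref{NF} and \eqref{Sint}, $g=\tilde W-h$ satisfies
\[
g_t=b_jg_{zz}+\big(\one(\gamma_j\tilde W^2+F)\big)_z,\qquad|g(z,1)|\ls\eta\delta\la z\ra^{-r}.
\]
We first note the rough bound $|g|\ls\eps\omega_j$. For $|z|\le2c_0t$ it follows from \eqref{boot} and \eqref{h}. For $|z|\ge2c_0t$ it follows from Duhamel's formula, because the source lies at distance at least $|z|/2$ and contributes $O(\eps e^{-c|z|})$.

Now write the equation as $g_t=b_jg_{zz}+(\gamma_jg^2+F')_z$, with
\[
F'=\one\big(F+\gamma_jh(2g+h)\big)-(1-\one)\gamma_jg^2 .
\]
By \eqref{F}, \eqref{h} and the rough bound, $|F'|\ls\eta\delta t^{-1/2}\omega_j$. For small $\eta$, Proposition \ref{PB} applies and gives $|g|\ls\delta\omega_j$. Consequently
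\[
|W_j|\ls|g|+|h|+\eps^2\omega^2\ls\delta(\omega_j+\sigma),
\]
with a constant independent of $C_1$. Choosing $C_1$ large improves \eqref{boot} by a factor of $2$. Since $\delta$ is a fixed multiple of $E_0$, and $\omega\ls\sum_j\Theta_r(y-a_jt,t)$, Theorem \ref{T1} follows for $r<1$.

\subsection{The case $1<r\le\frac32$}

Take $M=8M_0$. For $t\ge1$ put
\[
\Theta^\circ(z,t)=t^{-1/2}e^{-z^2/Mt}+(|z|+\sqrt t)^{-r},\qquad z_j=y-a_jt,\qquad\rho_j=|z_j|+\sqrt t,
\]
and $\Theta_j=\Theta^\circ(z_j,t)$, $\Theta=\sum_j\Theta_j$. Note that $\Theta_j\ls\rho_j^{-1}$ and $\int\Theta^\circ dz\ls1$. We need two further facts. For a small $c_1>0$,
\begin{gather}
\Theta^\circ(z+d,t)\ls\la d\ra^{1/4}\Theta^\circ(z,t)\qquad\text{if }|d|\le c_1(|z|+\sqrt t),\label{shift}\\
\Gamma(t-s)*\Theta^\circ(s)\ls\Theta^\circ(t)\qquad\text{if }1\le s\le t.\label{semi}
\end{gather}

In \eqref{shift} the algebraic terms are comparable. If $(|z|+\sqrt t)^2\ge Ct\log2t$ with $C$ large, they dominate the Gaussians. Otherwise the ratio of the Gaussians is at most $e^{2|dz|/Mt}$. This is bounded for $|d|\le t^{1/3}$, and is at most $(2t)^{C'c_1}\ls|d|^{1/4}$ for larger $|d|$. For $|d|$ outside the range of \eqref{shift}, we have $\Theta^\circ(z+d,t)\ls1\ls\la d\ra^r\Theta^\circ(z,t)$. Also $\Theta^\circ(z,s)\le(t/s)\Theta^\circ(z,t)$. Hence $\Theta^\circ$ and $\Theta$ satisfy \eqref{w1}.

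Property \eqref{w1} gives \eqref{semi} when $t-s\le1$, and also for the algebraic part of $\Gamma$. The convolution of the two Gaussians is explicit. The convolution of the Gaussian in $\Gamma$ with $(|z'|+\sqrt s)^{-r}$ is $O((|z|+\sqrt t)^{-r})$ for $s\ge t/2$. For $s\le t/2$, the region $|z'|\le|z|/2$ gives $O(t^{-1/2}e^{-z^2/Mt})$, and its complement gives $O(\min(|z|^{-r},t^{-1/2}))$. This proves \eqref{semi}.

The induction hypothesis is now
\begin{equation}\label{boot2}
|W_j|\le\eps\min(\Theta,\ \Theta_j+t^{-1}),\qquad\eps=C_1E_0 .
\end{equation}
Apply Lemma \ref{Lw} with $\omega=\Theta$, and again with the slow pair $\omega=\nu=t^{-1/2}$. Together with \eqref{R}, this gives
\[
\cZ\ls\eps\Theta,\qquad|\p W|\ls\eps t^{-1},\qquad|(\p_t+a_k\p)W_k|\ls\eps t^{-3/2},\qquad|R|\ls\eps^2t^{-1}\Theta .
\]
Also $|W_kW_l|\ls\eps^2t^{-1}\Theta$ for $k\ne l$. Define $\mathcal V$ and $S$ as in Step 2 above, but with $\tilde\chi_k=1$. Then $|\mathcal V|\ls\eps^2\Theta^2$ and $|\p\mathcal V|\ls\eps^2t^{-1}\Theta$. The operator $\lambda_j(D)+a_j\p$ is $\p^2$ times a regular operator, so
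\[
(\p_t-\lambda_j(D))(W_j-\mathcal V)=\p F+S,\qquad|F|\ls\eps^2(t^{-1/2}\Theta_j+t^{-1}\Theta),\qquad|S|\ls\eps^2t^{-3/2}\Theta .
\]
By Duhamel's formula, \eqref{G} and \eqref{semi},
\begin{gather*}
|W_j|\ls(E_0+\eps^2)\Theta_j+\eps^2\Theta^2+\eps^2\sum_{k\ne j}I_k,\\
I_k=\int_1^t\big((t-s)^{-1/2}s^{-1}+s^{-3/2}\big)\,\Theta^\circ(z_j-(a_k-a_j)s,t)\,ds .
\end{gather*}
By \eqref{shift}, the times $s\le c\rho_j$ contribute $O(\Theta_j)$ to $I_k$. Other times occur only if $\rho_j\ls t$, and then also $\rho_k\ls t$. For these times, $\int\Theta^\circ dz\ls1$ shows that the term $s^{-3/2}$ contributes $O(\rho_j^{-3/2})$. Likewise the first term contributes $O(t^{-1/2}\rho_j^{-1})$ on $s\le t/2$. Both are $O(\Theta_j)$, as $r\le\frac32$. What remains is at most a constant times
\[
t^{-1}\int_0^{t/2}\tau^{-1/2}\Theta^\circ(z_k+(a_k-a_j)\tau,t)\,d\tau\ls t^{-1}\rho_k^{-1/2}\ls\min(t^{-1},\Theta_k),
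\]
where we split the integral at $\tau=c\rho_k$. Hence $|W_j|\ls(E_0+\eps^2)\min(\Theta,\Theta_j+t^{-1})$. This improves \eqref{boot2} for large $C_1$ and small $E_0$, and completes the proof of Theorem \ref{T1}.\qed

\section{Square integrable perturbations}\label{sL2}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose $\|Z\|_{L^\infty}\le\eps_0$ on $[0,T]$. Write $\|\cdot\|_q$ for the norm of $L^q(\RR\times[1,T])$, and put
\[
\cE=E_0+\sup_{[1,T]}\|W\|_{L^2}+\|\p W\|_2,\qquad\mathcal Q=\sum_{k\ne l}|W_kW_l|,\qquad\mathcal I=\|\mathcal Q\|_2 .
\]
Assume $\cE\le1$. By the Gagliardo--Nirenberg and Bernstein inequalities, $W$ is $O(\cE)$ in each of the spaces $L^\infty_t(L^2\cap L^\infty)$, $L^6_{t,y}$ and $L^4_tL^\infty_y$. In each of them, Lemma \ref{Lloc}, \eqref{dec} and \eqref{Zs} give $\|\cZ\|\ls E_0+\|W\|+\eps_0\|\cZ\|$. So $\cZ$ is $O(\cE)$ there too. Then \eqref{Zs} gives $\|\cZ^s\|_3\ls E_0+\cE^2$, and \eqref{R} gives $\|R\|_2\ls\cE^2$.

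Integrating by parts in the terms with $k\ne l$, and recognizing $W_j\p W_j^2$ as a derivative, we have
\begin{equation}\label{cub}
W_j\,\p\sum\gamma^j_{kl}W_kW_l=\p\,O(|W_j||W|^2)+O(|\p W|\mathcal Q).
\end{equation}
Since $\re\lambda_j\le-\theta\xi^2$, the energy estimate for \eqref{W} yields
\begin{equation}\label{en}
\cE^2\ls E_0^2+\cE(\mathcal I+\cE^2).
\end{equation}

To bound $\mathcal I$, put $\mathcal H_j=b_j\p W_j+m_j(D)\p^2W_j+R_j$, so that $\|\mathcal H_j\|_2\ls\cE$. By \eqref{cub}, $\p_tW_j^2+\p(a_jW_j^2+p_j)=s_j$, where
\[
|p_j|\ls|W_j|(|\mathcal H_j|+|W|^2),\qquad|s_j|\ls|\p W|(|\mathcal H_j|+\mathcal Q).
\]
For $j\ne k$ it follows that
\[
\frac d{dt}\iint_{y<y'}W_j^2(y)W_k^2(y')\,dy\,dy'=\int\big((a_k-a_j)W_j^2W_k^2+p_kW_j^2-p_jW_k^2\big)dy+O\Big(\cE^2\int(|s_j|+|s_k|)\,dy\Big).
\]
We have $\|p_jW_k^2\|_1\ls\mathcal I\,(\|W\|_\infty\|\mathcal H_j\|_2+\|W\|_6^3)\ls\mathcal I\cE^2$ and $\|s_j\|_1\ls\cE(\cE+\mathcal I)$. Integrating in time gives $\mathcal I^2\ls\cE^4+\mathcal I\cE^2$, so $\mathcal I\ls\cE^2$. Now \eqref{en} reads $\cE^2\ls E_0^2+\cE^3$. Continuous induction gives global existence and the uniform bounds.

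It remains to prove convergence. The function $W$ lies in $L^4_tL^\infty_y$ and is Lipschitz in time with values in $L^\infty$. Hence $\|W(t)\|_{L^\infty}\to0$. Define $\Psi_\mu$ by $\Psi_\mu(0)=\Psi_\mu'(0)=0$ and $\Psi_\mu''=\one_{[-\mu,\mu]}$. Since $|\Psi_\mu'(w)|\le|w|$, the computation behind \eqref{cub} gives
\[
\frac d{dt}\int\Psi_\mu(W_j)\,dy\le C\int|\p W|(|\mathcal H_j|+\mathcal Q)\,dy=:\kappa(t).
\]
The function $\kappa$ is integrable and independent of $\mu$. For large $t$ we have $\Psi_\mu(W_j)=W_j^2/2$. Thus
\[
\limsup_{t\to\infty}\tfrac12\|W_j(t)\|_{L^2}^2\le\int\Psi_\mu(W_j(y,t_1))\,dy+\int_{t_1}^\infty\kappa\,dt .
\]
Letting $\mu\to0$ and then $t_1\to\infty$ shows that $W\to0$ in $L^2$. Finally, \eqref{dec}, \eqref{Zs} and Lemma \ref{Lloc} give $\limsup\|Z\|\ls\eps_0\limsup\|Z\|$ in $L^2\cap L^\infty$. So $Z\to0$.
\end{proof}

\section{Sharpness}

\subsection{An explicit spectrally stable wave}

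For $(A,w)\in\CC\times\RR\simeq\RR^3$ and $\epsilon\in\RR$, consider
\begin{equation}\label{ex}
A_t=A_{xx}+\Big(wA+\tfrac i2(3|A|^2-5)A+\epsilon(|A|^2-1)\bar A\Big)_x,\qquad w_t=w_{xx}-\tfrac12(|A|^2)_x .
\end{equation}
It has the stationary solution $(e^{ix},0)$.

\begin{proposition}\label{Pex}
For small $\epsilon\ne0$ this wave, rescaled to period $1$, satisfies (D1)--(D3) and (H2).
\end{proposition}

\begin{proof}
We work with period $2\pi$. Write the perturbation of $A$ as $\alpha=e^{ix}(P+iQ)$. For $\epsilon=0$ the linearized equations are
\[
P_t=P_{xx}-3P-Q_x+w_x,\qquad Q_t=Q_{xx}+4P_x+w,\qquad w_t=w_{xx}-P_x .
\]
The spectrum of $L_\xi$ consists of the roots, for $\kappa\in\xi+\ZZ$ and $s=\kappa^2$, of
\[
\lambda^3+3(s+1)\lambda^2+s(3s+1)\lambda+s(s-1)^2=0 .
\]
For $s\notin\{0,1\}$ we have $3(s+1)s(3s+1)>s(s-1)^2>0$, so all roots are stable by the Routh--Hurwitz criterion. At $s=0$ and $s=1$ the polynomial equals $\lambda^2(\lambda+3)$ and $\lambda(\lambda^2+6\lambda+4)$. The four critical eigenvalues are
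\[
\pm\frac{i\xi}{\sqrt3}-\frac{\xi^2}9+O(\xi^3)\quad(\kappa=\xi),\qquad-\xi^2+O(\xi^3)\quad(\kappa=\xi\pm1).
\]
So (D1)--(D3) hold for $\epsilon=0$, but the speed $0$ is double.

For small $\epsilon$, the spectrum stays stable apart from these four eigenvalues at small $\xi$. The three conservation laws and the mean-zero null vector $\bar u'$ force $0$ to keep multiplicity $4$. By Lemma \ref{Lspec}, the four eigenvalues are those of a matrix $i\xi\mathsf B(\xi,\epsilon)$, with $\mathsf B$ analytic. The simple eigenvalues $\pm1/\sqrt3$ of $\mathsf B(0,0)$ continue analytically. By conjugation symmetry they give eigenvalues $-ia\xi-b\xi^2+O(\xi^3)$, with $a$ and $b$ real and close to $\mp1/\sqrt3$ and $1/9$.

The term containing $\epsilon$ adds $\epsilon(2Pe^{-ix})_x$ to the equation for $\alpha$, and so shifts $\kappa$ by $\pm2$. The modes $\kappa\in\xi+1+2\ZZ$ therefore form an invariant subspace, which contains the other two critical eigenvalues. Use the mean $\mathsf m\in\CC\simeq\RR^2$ of $\alpha$ as a coordinate on their eigenspace, complexified when $\xi\ne0$. By the conservation form, $L_\xi$ acts there by a matrix
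\[
i\xi\,\mathsf C(\epsilon)-\xi^2\big(I+O(|\xi|+|\epsilon|)\big).
\]
Here the real matrix $\mathsf C(\epsilon)$ gives the mean flux of $\alpha$ for the null vector with mean $\mathsf m$, and $\mathsf C(0)=0$.

For $\epsilon=0$ these null vectors are
\[
P+iQ=2ce^{-ix}-\bar ce^{ix},\qquad w=-P_x,\qquad c\in\CC,
\]
so that $\mathsf m=2c$. Their additional flux is $2\epsilon Pe^{-ix}=\epsilon(\bar c+ce^{-2ix})$. The nonconstant part changes the null vector, to first order, only in the modes $\kappa=\pm3$. These do not contribute to the mean flux. Hence $\mathsf C(\epsilon)\mathsf m=\epsilon\bar{\mathsf m}/2+O(\epsilon^2|\mathsf m|)$.

For small $\epsilon\ne0$, the matrix $\mathsf C(\epsilon)$ thus has distinct real eigenvalues $\pm\epsilon/2+O(\epsilon^2)$, and is diagonalized by a matrix $I+O(\epsilon)$. In that basis, the numerical range shows that $\re\lambda\le-\xi^2/2$ for small $\xi$. This proves (D1), (D2) and (H2).
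\end{proof}

We now append three decoupled blocks to the rescaled system \eqref{ex}. Each is written here in its own moving frame:
\begin{gather}
m_t=m_{xx},\qquad p_t+p_x=p_{xx}+(mq)_x,\qquad q_t-q_x=q_{xx}+(mp)_x,\label{b1}\\
g_t=g_{xx}+(g^2)_x,\label{b2}\\
\mathsf p_t=\mathsf p_{xx},\qquad\mathsf q_t+\mathsf q_x=\mathsf q_{xx}+(\mathsf p^2)_x .\label{b3}
\end{gather}
The wave is extended by zero. We choose the speeds of the three frames large and far apart. The linearization is then the direct sum of the previous one and six convected heat operators with new, distinct speeds. So (D1)--(D3) and (H2) still hold. We prove Theorem \ref{T3} for this system, perturbing one block at a time.

\subsection{Resonant growth: proof of Theorem \ref{T3}(i)}

Let $\eps>0$ be small, and put
\[
\Lambda=10\log(1/\eps),\qquad k=\eps/\Lambda,\qquad\mu(t)=\eps e^{-4k^2t},\qquad m=2\mu(t)\cos2kx .
\]
Then $m$ solves the heat equation, and \eqref{b1} is linear in $(p,q)$. Seek a complex solution $p=\sum_{\iota\equiv1}u_\iota e^{i\iota kx}$, $q=\sum_{\iota\equiv3}u_\iota e^{i\iota kx}$, with congruences modulo $4$. The coefficients satisfy
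\[
\dot u_\iota=(\mp i\iota k-\iota^2k^2)u_\iota+i\iota k\mu\,(u_{\iota-2}+u_{\iota+2}),
\]
with the upper sign for $\iota\equiv1$. In the derivative of $\|u\|^2=\sum|u_\iota|^2/|\iota|$, all couplings cancel except the one between $\iota=1$ and $\iota=-1$. Hence
\begin{equation}\label{rate}
\tfrac d{dt}\|u\|\le(k\mu-k^2)\|u\| .
\end{equation}
Let $\dot a=(k\mu-k^2)a$ with $a(0)=\eps$, and define an approximate solution by
\[
u_1=ae^{-ikt},\qquad u_{-1}=-iu_1,\qquad u_{\pm3}=\mp\tfrac34\mu\,u_{\pm1},
\]
the other coefficients being zero. Its residual has norm $O(k\eps^2a)$. By \eqref{rate} and Duhamel's formula, the exact solution with the same data differs from it by $O(\eps\Lambda\,a(t))$ for $t\le k^{-2}$. Moreover
\[
a(k^{-2})=\eps\exp\big(\tfrac\Lambda4(1-e^{-4})-1\big)\gtrsim\eps^{-1}.
\]
Taking the real or the imaginary part, we obtain a real solution $U=(p,q)$. Its data and their derivatives are $O(\eps)$, and its root mean square over a period is at least $c/\eps$ at $t=k^{-2}$.

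To localize, multiply the data of $m$ and $U$ by a smooth cutoff equal to $1$ on $|x|\le\ell=\Lambda^2k^{-2}$ and supported in $|x|\le2\ell$. Let $(\tilde m,\tilde U)$ be the resulting solution. For $t\le k^{-2}$ we have $|\tilde m|\le2\eps$ and $|\tilde m_x|\ls k\eps$, and $|\tilde m-m|\ls e^{-c\Lambda^2}$ on $|x|\le\ell/2$. The flux matrix of the $(p,q)$ system is symmetric. So the periodic energy estimate bounds the mean square of $U$ by $e^{C\Lambda}$, and with $\varpi=e^{-k^2\sqrt{1+x^2}}$,
\[
\frac d{dt}\int\varpi|\tilde U-U|^2dx\ls k\eps\int\varpi|\tilde U-U|^2dx+\int\varpi|\tilde m-m|^2|U|^2dx .
\]
Since $\varpi\le e^{-\Lambda^2/2}$ on $|x|\ge\ell/2$, Gronwall's inequality gives $\int\varpi|\tilde U-U|^2\le e^{C\Lambda-c\Lambda^2}$ at $t=k^{-2}$. As $\varpi\sim1$ on the period $[0,2\pi/k]$, we conclude that $\|\tilde U(k^{-2})\|_{L^\infty}\gtrsim1/\eps$. The wave vanishes in these components, so no choice of phase can reduce this norm.

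Finally $\ell=\Lambda^4\eps^{-2}$. The norms of the data in (i) are therefore $O(\eps+\eps\ell^r+\eps\ell^{1/p})$, which tends to $0$ when $r<\frac12$ and $p>2$.\qed

\subsection{Proof of Theorem \ref{T3}(ii)}

Suppose that the conclusion of Theorem \ref{T1} holds for some $r\ge1$. Integrating $\vp_t$ and $\vp_y$ along a noncharacteristic ray and then in $y$ gives $|\vp|\ls\log t$ for $|y|\ls t$ and large $t$. So in that region the appended components obey \eqref{main} with no phase shift, after a change of $C$ and $M$.

\medskip
\textbf{Case $r=1$.} Take $g(x,0)=E_0\la x\ra^{-1}$ in \eqref{b2}. Then $g=\p_x\log\vartheta$, where $\vartheta=K(t)*\la x\ra^{E_0\operatorname{sgn}x}$. Put $R^2=E_0\log t$. For large $t$,
\[
\vartheta(-2R\sqrt t,t)\le1+Ct^{E_0/2}e^{-R^2}\le C,\qquad
\vartheta(-R\sqrt t/2,t)\ge ct^{E_0/2}e^{-R^2/8}=ct^{3E_0/8}.
\]
The integral of $g$ over $[-2R\sqrt t,-R\sqrt t/2]$ therefore tends to infinity. The integral of the right side of \eqref{main} over the same interval stays bounded, which is a contradiction.

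\medskip
\textbf{Case $r>\frac32$.} Take $\mathsf p=\eps K(x,1+t)$ and $\mathsf q(\cdot,0)=0$ in \eqref{b3}. Then
\[
\int_{-\infty}^x\mathsf q\,dx'=\eps^2\int_0^t\frac{K\big(x-t+s,\ t-s+\frac{1+s}2\big)}{\sqrt{8\pi(1+s)}}\,ds .
\]
At $x=\beta t$ with $0<\beta<1$, the integrand concentrates at $s=(1-\beta)t$. The integral is asymptotic to $\eps^2(8\pi(1-\beta)t)^{-1/2}$. Hence $\int_{t/3}^{2t/3}\mathsf q\,dx\ge c\eps^2t^{-1/2}$ for large $t$. On the other hand, \eqref{main} bounds this integral by $Ct^{1-r}$, which is a contradiction.\qed

\end{document}
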